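\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Secant varieties and Segre invariants]{Secant varieties and the exact Segre invariant\\ of an extension over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
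Choe and Hitching bounded the Segre invariant of an extension of $F$ by $E$ from above, using the secant varieties of the rank 1 locus in $\Ext^1(F,E)$. They also showed that this locus has no secant defect when $E$ and $F$ are general. We turn their inequality into an exact formula, valid for every extension of general bundles of any ranks and degrees. We prove that the inequality is an equality for all semistable $E$ and $F$ under a sharp condition on the slopes. Finally, we prove non-defectivity for all semistable pairs under a slope condition whose leading coefficient is optimal up to the factor $g/(g-1)$, and is optimal for scrolls.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\ge2$, with canonical bundle $K$. The \emph{Segre invariants} of a bundle $V$ of rank $n$ over $X$ are the numbers
\[
s_r(V)=\min\{r\deg V-n\deg G:\ G\subset V,\ \rk G=r\},\qquad 1\le r<n.
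\]
They are lower semicontinuous in families. Their sharp upper bound, due to Hirschowitz, can be stated as follows.

\begin{proposition}[\cite{Hi}, Th\'eor\`eme 4.4]\label{Hir}
Every bundle $V$ of rank $n$ has a subbundle of rank $r$ and degree at least $\lfloor r\mu(V)-r(n-r)(g-1)/n\rfloor$.
\end{proposition}

Choe and Hitching \cite{CH} derived this bound from the geometry of secant varieties. To recall their results, fix bundles $E$ and $F$ of ranks $a$ and $b$, and put
\begin{gather*}
n=a+b,\qquad p=\min\{a,b\},\qquad q=\max\{a,b\},\\
\delta=\mu(F)-\mu(E),\qquad H=\Ext^1(F,E).
\end{gather*}
A class $v\in H$ defines an extension $0\to E\to V_v\to F\to0$. The rank 1 locus $\Delta=\pp E\times_X\pp F^*$ has a natural rational map to $\pp H$. Let $\Sigma_k\subset H$ be the cone over the $k$-th secant variety of its image. The \emph{border rank} $\br(v)$ is the least $k$ with $v\in\Sigma_k$. We say that $\Delta$ has \emph{no secant defect} if $\dim\Sigma_k=\min\{nk,\dim H\}$ for all $k$.

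\begin{proposition}[\cite{CH}, Theorems 4.4 and 5.1]\label{CH}
Let $E$ and $F$ be semistable, with $\deg E=0$.
\begin{enumerate}
\item[(i)] If $\deg F>(2g-1)b$, then $s_b(V_v)\le n\br(v)-ab\delta$ for all $v\in H$.
\item[(ii)] If $\deg F>(2g-1)n$ and $E,F$ are general, then $\Delta$ has no secant defect.
\end{enumerate}
\end{proposition}

For $n=2$, Lange and Narasimhan (\cite{LN}, Proposition 1.1) proved more: the secant varieties \emph{determine} the Segre invariant. In \cite{CH}, Remark 4.5, it is asked whether (i) is an equality in higher rank. Equality is noted there for $p=1$. A negative answer is suggested in general, since a maximal subbundle of $V_v$ may meet $E$ in a subsheaf of positive rank. The secant method was later carried over to symplectic and orthogonal bundles (\cite{CH2}, \cite{CH3}), and Segre invariants of principal bundles are studied in \cite{HZ}. To our knowledge the question itself has remained open.

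Our main result answers it affirmatively, and gives the Segre invariant with no restriction on the degrees. Recall that $W$ is \emph{very stable} if it has no nonzero nilpotent map $W\to W\otimes K$. A general bundle of any rank and degree is very stable \cite{La}.

\begin{theorem}\label{A}
Let $E$ and $F$ be very stable, of any ranks and degrees, and let $\kappa=\lceil p\delta+p(q-p)(g-1)/q\rceil$. Then for every $v\in H$,
\[
s_b(V_v)=n\min\{\br(v),\kappa\}-ab\delta .
\]
If $\delta>(g-1)p/q$, in particular in the range of Proposition \ref{CH}, then
\begin{equation}\label{exact}
s_b(V_v)=n\br(v)-ab\delta\qquad\text{for every }v\in H.
\end{equation}
\end{theorem}

The term $\kappa$ accounts for the subbundles which contain $E$ or lie inside $E$, and which are therefore present in every extension. Our other two results remove the generality of $E$ and $F$.

\begin{theorem}\label{B}
Formula \eqref{exact} holds for all semistable $E$ and $F$ with $\delta>(n-1)g-1$. This bound is sharp: for every $X$ and all $a,b\ge2$, the formula fails for some semistable pair with $\delta=(n-1)g-1$.
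\end{theorem}

\begin{theorem}\label{C}
Let $E$ and $F$ be semistable. Then $\Delta$ has no secant defect in each of the following cases:
\begin{enumerate}
\item[(i)] $\delta\ge 1+g\max\{q/p,\,2\}$;
\item[(ii)] $p=1$, $q\ge2$ and $\delta\ge(g-1)q$.
\end{enumerate}
On the other hand, over every $X$ there is a sequence of semistable pairs with $p=1$, $q\to\infty$ and $\delta/q\to g-1$ for which $\Delta$ is defective.
\end{theorem}

If $b\le a$, the degree hypothesis of Proposition \ref{CH}(ii) implies condition (i), so the word ``general'' can be deleted from that statement. The defective pairs show that it cannot be deleted for all $a,b$. They also show that the coefficient $g-1$ in (ii) is optimal, and that the best coefficient of $q/p$ in a bound valid for all ranks lies between $g-1$ and $g$. We do not determine this last coefficient.

In Section 2, we relate the cones $\Sigma_k$ to elementary transformations.

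In Section 3, we collect estimates for families of subbundles and for spaces of sections.

In Section 4, we prove Theorems \ref{A} and \ref{B}. We do not try to exclude subbundles which meet $E$. We show instead that they become transversal to $E$ when they are deformed together with the class $v$.

In Section 5, we prove Theorem \ref{C}. The main point is that sufficiently many elementary transformations turn any semistable pair into a general pair.

\section{The rank 1 locus and elementary transformations}

This section recalls the dictionary of \cite{CH}, in a form which does not require $\Delta$ to be embedded in $\pp H$. We write $\pp W$ for the bundle of lines in $W$. For coherent sheaves $A$ and $B$ we have
\begin{align*}
\chi(A,B)&=\hom(A,B)-\ext^1(A,B)\\
&=\rk A\deg B-\rk B\deg A-\rk A\rk B\,(g-1).
\end{align*}

Let $e\in E_x$ and $\lambda\in F_x^*$, and let $u$ be a local coordinate at $x\in X$. The principal part $u^{-1}\lambda\otimes e$ defines an element of $H=H^1(F^*\otimes E)$, called a \emph{rank 1 class}. On the Serre dual space $\Hom(E,F\otimes K)$ it acts by $\varphi\mapsto\lambda(\varphi(e))$. Hence the rank 1 classes span $H$.

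\begin{definition}
The cone $\Sigma_k$ is the closure of the set of sums of $k$ rank 1 classes. In particular $\Sigma_0=\{0\}$.
\end{definition}

Each $\Sigma_k$ is irreducible, and $\dim\Sigma_{k+1}\le\dim\Sigma_k+n$. Thus
\begin{equation}\label{down}
\dim\Sigma_{k_0}=nk_0\quad\Longrightarrow\quad\dim\Sigma_k=nk\ \text{ for all }k\le k_0.
\end{equation}
Note also that if $G\subset V_v$ has rank $b$ and degree $\deg F-k$, then
\begin{equation}\label{sk}
b\deg V_v-n\deg G=nk-ab\delta.
\end{equation}

\begin{lemma}[cf.\ \cite{CH}, Theorem 4.4]\label{lift}
Let $E$ and $F$ be arbitrary.
\begin{enumerate}
\item[(i)] If a subsheaf $\tF\subset F$ of colength $k$ lifts to $V_v$, then $v\in\Sigma_k$.
\item[(ii)] For all $v\in H$ we have $s_b(V_v)\le n\br(v)-ab\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subsheaf $\tF$ lifts if and only if $v$ maps to zero in $\Ext^1(\tF,E)$, that is, if and only if $v$ comes from $\Ext^1(F/\tF,E)$. The latter spaces form a vector bundle of rank $ak$ over the Quot scheme of length $k$ quotients of $F$, which is irreducible. The total space maps to $H$. Over the dense open set where $F/\tF$ is supported at $k$ distinct points, its image consists of the sums of $k$ rank 1 classes lying over distinct points. This proves (i). It also shows that for general $v\in\Sigma_k$ some $\tF$ lifts. Now (ii) follows from \eqref{sk} and semicontinuity.
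\end{proof}

Let $Z_k\subset\Delta^k$ be the open set of tuples $z=(x_i,[e_i],[\lambda_i])_{i=1}^k$ with the $x_i$ distinct, and write $D=x_1+\dots+x_k$. A point $z\in Z_k$ defines elementary transformations $E\subset\hE$ and $\tF\subset F$, both of colength $k$. Sections of $\hE$ may have a simple pole at $x_i$ in the direction $e_i$, and sections of $\tF$ are annihilated at $x_i$ by $\lambda_i$.

\begin{lemma}[cf.\ \cite{CH}, Lemma 5.3]\label{Ter}
For general $z\in Z_k$,
\[
\dim\Sigma_k=\dim H-\ext^1(\tF,\hE).
\]
If $\Hom(F,E)=0$, then $\dim H=ab(\delta+g-1)$ and $\chi(\tF,\hE)=nk-\dim H$.
\end{lemma}

\begin{proof}
Differentiate $u^{-1}\lambda_i\otimes e_i$ with respect to $\lambda_i$, $e_i$ and $x_i$. We obtain the principal parts $u^{-1}\lambda'\otimes e_i$, $u^{-1}\lambda_i\otimes e'$ and $u^{-2}\lambda_i\otimes e_i$, where $\lambda_i,e_i$ are extended to local sections. These span $(\tF^*\otimes\hE)/(F^*\otimes E)$ at $x_i$. So the differential of the summation map has as its image the kernel of the surjection $H\to\Ext^1(\tF,\hE)$. Generic smoothness gives the first formula, and Riemann--Roch gives the others.
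\end{proof}

\section{Estimates for subbundles and sections}

Let $S$ be a subbundle of $W$. Define its \emph{excess} $\exc(S)$ by requiring that the scheme of subbundles of $W$ with the same rank and degree as $S$ have dimension
\[
\chi(S,W/S)+\exc(S).
\]
We use the following bound of Popa and Roth.

\begin{proposition}[\cite{PR}, \S\S3--4]\label{PR}
Let $W$ have rank $w$, and let $d_0$ be the least degree of a quotient of $W$ of rank $\rho$. The scheme of quotients of $W$ of rank $\rho$ and degree $d\ge d_0$ has dimension at most $\rho(w-\rho)+w(d-d_0)$.
\end{proposition}

If $W$ is semistable, then $d_0\ge\rho\mu(W)$, so this dimension is at most
\begin{equation}\label{PRss}
\rho(w-\rho)+wd-\rho\deg W.
\end{equation}

\begin{lemma}\label{excess}
Let $S$ be a subbundle of rank $t$ of a bundle $W$ of rank $w$.
\begin{enumerate}
\item[(i)] If $W$ is very stable, then $\exc(S)=0$ and $\chi(S,W/S)\ge0$.
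\item[(ii)] If $W$ is semistable, then $\exc(S)\le t(w-t)g$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero element of $\Ext^1(S,W/S)^*=\Hom(W/S,S\otimes K)$ gives a nonzero nilpotent map $W\to W\otimes K$. So in (i) the scheme of subbundles is smooth of dimension $\chi(S,W/S)$. Part (ii) is \eqref{PRss} with $\rho=w-t$.
\end{proof}

\begin{lemma}\label{Cliff}
Let $S$ be a bundle all of whose subbundles have degree at most $0$. Then:
\begin{enumerate}
\item[(i)] $h^0(S\otimes K)\le g\rk S$;
\item[(ii)] $h^0(S\otimes K\otimes\xi)\le(g-1)\rk S$ for general $\xi\in\Pic^0X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Harder--Narasimhan filtration, we may assume that $S$ is semistable. Clifford's theorem (\cite{BGN}, Theorem 2.1) says that $h^0(W)\le\frac12\deg W+\rk W$ for $W$ semistable with $0\le\mu(W)\le2g-2$. Semistable bundles of negative slope have no sections. This gives (i).

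For (ii) we use a covering trick familiar from Pardini's proof of the Severi inequality \cite{Pa}. Choose $\eta\in\Pic^0X$ of order $m>\rk S$. The associated \'etale cover $\pi:Y\to X$ has genus $m(g-1)+1$, and $\pi^*S$ is semistable. By (i) applied on $Y$,
\[
\sum_{i=1}^m h^0(S\otimes K\otimes\eta^i)=h^0(\pi^*S\otimes K_Y)\le m(g-1)\rk S+\rk S.
\]
So some summand is at most $(g-1)\rk S$, and semicontinuity gives (ii).
\end{proof}

\section{The converse of the secant criterion}

In this section we compare the dimension of the locus of subbundles meeting $E$ with a lower bound from deformation theory. A comparison of this kind underlies the irreducibility theorems of \cite{PR}.

Consider a subbundle $E'\subset E$ and a quotient bundle $F''=F/F^\sharp$, both of rank $t$, where $1\le t\le p$. Put $\ell=\deg F''-\deg E'$, so that $\chi(E',F'')=t(\ell-t(g-1))$. We call $\ell$ the \emph{level} of the pair $(E',F'')$. We call the pair \emph{bad} if
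\begin{equation}\label{bad}
t\bigl(\ell-t(g-1)\bigr)\le\exc(E')+\exc(F^\sharp).
\end{equation}

\begin{proposition}\label{key}
Let $E$ and $F$ be arbitrary, and let $k$ be an integer such that there is no bad pair of level at most $k$. If $V_v$ has a subbundle of rank $b$ and degree $\deg F-k$, then $k\ge0$ and $v\in\Sigma_k$.
\end{proposition}

\begin{proof}
Let $M$ be the scheme of pairs $(v,G)$, where $v\in H$ and $G\subset V_v$ is a subbundle of rank $b$ and degree $\deg F-k$. It parameterizes sections of the Grassmann bundle of the universal extension over $H\times X$, relative to $H$. The section $G$ has normal bundle $G^*\otimes(V_v/G)$. By the standard lower bound for relative Hilbert schemes (\cite{Ko}, Theorem I.2.15), every irreducible component of $M$ has dimension at least
\[
d_M=\dim H+\chi(G,V_v/G).
\]

If $G\cap E=0$, then $G$ is a lifting of a subsheaf of $F$ of colength $k$. In that case $k\ge0$ and $v\in\Sigma_k$ by Lemma \ref{lift}(i). Since $\Sigma_k$ is closed, it suffices to show that such pairs are dense in $M$. For this we prove that the remaining pairs form a set of dimension less than $d_M$.

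Suppose that $E'=G\cap E$ has rank $t\ge1$. It is a subbundle of $E$, because $E/E'$ embeds in $V_v/G$. Let $F'\cong G/E'$ be the image of $G$ in $F$. Let $F^\sharp$ be its saturation, let $j$ be the length of $F^\sharp/F'$, and put $F''=F/F^\sharp$. The pair $(E',F'')$ has rank $t$ and level $k-j$, so it is not bad. Only finitely many values of $t,j,\deg E',\deg F''$ occur. We fix them and count parameters.

The subbundles $E'$ and $F^\sharp$ depend on at most
\[
\chi(E',E/E')+\chi(F^\sharp,F'')+\exc(E')+\exc(F^\sharp)
\]
parameters, and $F'\subset F^\sharp$ depends on at most $(b-t)j$ more. Given $E'$ and $F'$, the subbundle $G$ is determined by a lifting of $F'$ to $V_v/E'$. Such a lifting exists exactly when $v$ lies in the kernel of the surjection
\[
H\longrightarrow\Ext^1(F',E/E'),
\]
and the liftings then form a torsor under $\Hom(F',E/E')$. Thus $v$ and the lifting together depend on $\dim H+\chi(F',E/E')$ parameters.

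On the other hand, $G$ is an extension of $F'$ by $E'$, and $V_v/G$ is an extension of $F/F'$ by $E/E'$. Hence
\begin{align*}
\chi(G,V_v/G)={}&\chi(E',E/E')+\chi(F',E/E')\\
&+\bigl(\chi(E',F'')+tj\bigr)+\bigl(\chi(F^\sharp,F'')+bj\bigr),
\end{align*}
where the two brackets are $\chi(E',F/F')$ and $\chi(F',F/F')$. So our stratum has dimension at most
\[
d_M-\chi(E',F'')-2tj+\exc(E')+\exc(F^\sharp).
\]
As the pair is not bad, this is less than $d_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first show that every bad pair has level at least $\kappa$. By Lemma \ref{excess}(i), any pair $(E',F'')$ of rank $t$ satisfies
\[
\deg E'\le t\mu(E)-\frac{t(a-t)(g-1)}a,\qquad
\deg F''\ge t\mu(F)+\frac{t(b-t)(g-1)}b.
\]
Therefore
\[
\ell\ge f(t):=t\delta+t(g-1)\Bigl(2-\frac{tn}{ab}\Bigr).
\]
Observe that $\kappa=\lceil f(p)\rceil$. Both excesses vanish, so a bad pair has $f(t)\le\ell\le t(g-1)$. This gives
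\begin{equation}\label{small}
\delta\le(g-1)\Bigl(\frac{tn}{ab}-1\Bigr)\le(g-1)\frac pq .
\end{equation}
By the first inequality in \eqref{small},
\[
f(t)-f(p)=(p-t)\Bigl[(g-1)\Bigl(\frac{(p+t)n}{ab}-2\Bigr)-\delta\Bigr]\ge(p-t)(g-1)\frac pq\ge0.
\]
Hence $\ell\ge\lceil f(p)\rceil=\kappa$.

Let $G$ be a maximal subbundle of $V_v$ of rank $b$, and write $\deg G=\deg F-k$. By \eqref{sk}, we must prove that $k=\min\{\br(v),\kappa\}$. Lemma \ref{lift}(ii) gives $k\le\br(v)$. If $k<\kappa$, then Proposition \ref{key} gives $\br(v)\le k$. It remains to see that $k\le\kappa$.

If $a=b$, then $E$ itself has degree $\deg F-\kappa$. If $a>b$, then by Proposition \ref{Hir} the bundle $E$ has a subbundle of rank $b$ and degree at least
\[
\lfloor b\mu(E)-b(a-b)(g-1)/a\rfloor=\deg F-\kappa.
\]
If $a<b$, take the preimage in $V_v$ of a maximal subbundle of $F$ of rank $b-a$. By Proposition \ref{Hir}, its degree is at least
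\[
\deg E+\lfloor(b-a)\mu(F)-a(b-a)(g-1)/b\rfloor=\deg F-\kappa.
\]
This proves the first formula.

If $\delta>(g-1)p/q$, then \eqref{small} shows that there are no bad pairs at all. Proposition \ref{key} then gives $\br(v)\le k$ in every case, and \eqref{exact} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Semistability gives $\ell\ge t\delta$ for every pair of rank $t$. By Lemma \ref{excess}(ii), a bad pair satisfies
\[
t^2(\delta-g+1)\le t(n-2t)g,\qquad\text{that is,}\qquad t(\delta+g+1)\le ng.
\]
This is impossible when $\delta>(n-1)g-1$. So \eqref{exact} follows from Proposition \ref{key} and Lemma \ref{lift}(ii).

For sharpness, let $A$ and $B$ be vector spaces of dimensions $a,b\ge2$, and let $L$ be a line bundle of degree $\delta=(n-1)g-1\ge5$. Take $E=A\otimes\cO_X$ and $F=B^*\otimes L$. Then
\[
H=A\otimes B\otimes N,\qquad N=H^1(L^{-1}),\qquad\dim N=ng-2.
\]
We regard elements of $H$ as linear maps $N^*\to A\otimes B$. For nonzero $e\in A$ and $\lambda\in B$, put
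\[
P_{e,\lambda}=e\otimes B+A\otimes\lambda,\qquad E'=e\otimes\cO_X,\qquad F'=\lambda^\perp\otimes L.
\]
The kernel of $H\to\Ext^1(F',E/E')$ is $P_{e,\lambda}\otimes N$. For $v$ in this kernel, $F'$ lifts to $V_v/E'$. The preimage of the lifting in $V_v$ has rank $b$ and degree $\deg F-\delta$. Hence $s_b(V_v)\le n\delta-ab\delta$ on the closed irreducible set
\[
Y=\bigcup_{e,\lambda}P_{e,\lambda}\otimes N.
\]

The space $P_{e,\lambda}$ has dimension $n-1\le\dim N$, so it is the image of a general $v\in P_{e,\lambda}\otimes N$. Its annihilator $e^\perp\otimes\lambda^\perp$ determines $[e]$ and $[\lambda]$. It follows that
\[
\dim Y=(n-1)(ng-2)+n-2=n\delta.
\]
If \eqref{exact} held, then $Y$ would lie in $\Sigma_\delta$. Since $\Sigma_\delta$ is irreducible of dimension at most $n\delta$, we would have $Y=\Sigma_\delta$.

Now choose independent vectors $e_1,e_2\in A$ and $\lambda_1,\lambda_2\in B$, and four points of $X$ whose classes $\nu_{ij}\in N$ are independent. The class $\sum_{i,j=1}^2e_i\otimes\lambda_j\otimes\nu_{ij}$ lies in $\Sigma_4\subset\Sigma_\delta$. Its image $\langle e_1,e_2\rangle\otimes\langle\lambda_1,\lambda_2\rangle$ lies in no $P_{e,\lambda}$, so it does not belong to $Y$. This is a contradiction.
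\end{proof}

\section{Non-defectivity for semistable bundles}

As in \cite{CH}, we deduce non-defectivity from Hirschowitz' lemma.

\begin{proposition}[\cite{Hi}, 4.6; \cite{RT}, Theorem 1.2]\label{HL}
If $W_1$ and $W_2$ are general bundles of any given ranks and degrees, then $\Hom(W_1,W_2)=0$ or $\Ext^1(W_1,W_2)=0$.
\end{proposition}

For general $E$ and $F$, the pair $(\tF,\hE)$ is automatically general. For a fixed pair, the generality must come from the choice of $z\in Z_k$ alone. The next two lemmas supply it.

\begin{lemma}\label{Fgen}
If $F$ is semistable and $k\ge gb$, then $\Hom(F,\tF\otimes K)=0$ for general $z\in Z_k$.
\end{lemma}

\begin{proof}
Suppose that $\alpha:F\to\tF\otimes K$ has rank $\rho\ge1$. Let $J$ be the saturation of its image in $\tF\otimes K$. Then $J$ is a subsheaf of $F\otimes K$ which receives a generically surjective map from $F$. Its degree $d$ lies between $\rho\mu(F)$ and $\rho\mu(F\otimes K)$, so there are finitely many possibilities for $(\rho,d)$.

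We claim that the subsheaves $J\subset F\otimes K$ of rank $\rho$ and degree $d$ which receive such a map depend on at most $\rho(gb-\rho)$ parameters. Let $\mathcal J$ be the set of those for which $\hom(F,J)$ has a given value $h$. The pairs $(J,\alpha)$, with $J\in\mathcal J$ and $\alpha:F\to J$ generically surjective, form a set of dimension $\dim\mathcal J+h$. Such a pair is also determined by the following data:
\begin{itemize}
\item The quotient bundle $J_0=\alpha(F)$ of $F$, of some degree $d-j$. By \eqref{PRss} this gives at most $\rho(b-\rho)+b(d-j)-\rho\deg F$ parameters.
\item The elementary transformation $J_0\subset J$ of colength $j$. This gives $\rho j$ parameters.
\item The map $J\to F\otimes K$. By Serre duality, this gives
\[
h-\chi(F,J)=h-bd+\rho\deg F+b\rho(g-1)
\]
parameters.
\end{itemize}
The total is $h+\rho(gb-\rho)-(b-\rho)j$. Cancelling $h$ proves the claim.

Now fix $J$. If $J$ is a subbundle of $\tF\otimes K$, then the map $J\to F\otimes K$ has rank at least $\rho-1$ at each $x_i$, and $\lambda_i$ annihilates its image there. The rank is less than $\rho$ at only finitely many points of $X$. So $(x_i,[\lambda_i])$ is confined to a subset of $\pp F^*$ of dimension at most $b-\rho$. Therefore the tuples in $(\pp F^*)^k$ for which $\alpha$ exists form a set of dimension at most
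\[
\rho(gb-\rho)+k(b-\rho)=kb-\rho(k-gb+\rho)<kb=\dim(\pp F^*)^k.\qedhere
\]
\end{proof}

The middle step of the next proof is the stationarity argument of \AA dlandsvik \cite{Ad}, in the form used by Taveira Blomenhofer and Casarotti (\cite{BC}, \S3). We write $\End_0$ for the sheaf of traceless endomorphisms.

\begin{lemma}\label{Egen}
Let $E$ be semistable of rank $a\ge2$, let $k\ge(a+1)(g+1)-3$, and let $z\in Z_k$ be general. A section of $\End_0E\otimes K$ which has $e_i$ as an eigenvector at $x_i$ for all $i$ is zero.
\end{lemma}

\begin{proof}
Put $W=H^0(\End_0E\otimes K)$. Each point $y=(x,[e])$ of $\pp E$ gives an evaluation map
\[
\epsilon_y:W\to\Hom(\cc e,E_x/\cc e)\otimes K_x\cong\cc^{a-1}.
\]
We first show that if $\epsilon_y$ has rank $c$ on a subspace $W'\subset W$ for general $y$, then
\begin{equation}\label{star}
\dim W'\le g(a+1)c.
\end{equation}
A traceless endomorphism of $E_x$ having $a+1$ general vectors as eigenvectors is zero. So $W'$ generates a subsheaf of $\End_0E\otimes K$ of rank at most $(a+1)c$. Since $\End_0E$ is semistable of degree $0$, Lemma \ref{Cliff}(i) gives \eqref{star}.

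Let $T_y\subset W^*$ be the image of the transpose of $\epsilon_y$. For general $y_1,y_2,\dots$, put
\[
c_j=\dim(T_{y_1}+\dots+T_{y_j})-\dim(T_{y_1}+\dots+T_{y_{j-1}}).
\]
Then $a-1\ge c_1\ge c_2\ge\cdots$. We claim that if $c_j=c_{j+1}=c>0$, then $j<g(a+1)$.

Indeed, in this case, for general $(y,y_1,\dots,y_j)$ the space
\[
R=T_y\cap(T_{y_1}+\dots+T_{y_j})
\]
has codimension $c$ in $T_y$, and does not change if any one $T_{y_i}$ is omitted. So $R$, viewed as a rational map to a Grassmannian, depends only on $y$. Write $R=R_y$, and let $U$ be the span of all the $R_y$. For general $y_1,\dots,y_j$, the space $T_{y_1}+\dots+T_{y_j}$ contains $R_y$ for general $y$, and hence contains $U$. It follows that $T_y\cap U=R_y$, and that the images in $W^*/U$ of $j+1$ general spaces $T_y$ are independent, each of dimension $c$. Thus $W'=U^\perp$ has dimension at least $(j+1)c$, and $\epsilon_y$ has rank $c$ on $W'$ for general $y$. The claim follows from \eqref{star}.

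So from $j=g(a+1)$ onwards, the sequence $c_j$ decreases strictly until it reaches $0$. As $k+1\ge g(a+1)+a-1$, we get $c_{k+1}=0$. This means that a general $\epsilon_y$ vanishes on $\bigcap_{i\le k}\ker\epsilon_{y_i}$. By \eqref{star}, this intersection is zero.
\end{proof}

\begin{proposition}\label{gen}
Let $E$ and $F$ be semistable, and let $k\ge gb$. If $a\ge2$, assume also that $k\ge(a+1)(g+1)-3$. Then for general $z\in Z_k$ we have $\Hom(\tF,\hE)=0$ or $\Ext^1(\tF,\hE)=0$.
\end{proposition}

\begin{proof}
Consider the family of pairs $(\hE\otimes\xi,\tF\otimes\xi)$ over $Z_k\times\Pic^0X$. We show that for general $z$ its Kodaira--Spencer map
\[
T_zZ_k\oplus H^1(\cO_X)\longrightarrow H^1(\End\,\hE)\oplus H^1(\End\,\tF)
\]
at $(z,\cO_X)$ is surjective. Let $P$ be the kernel of the map from the target to $H^1(\cO_X)$ given by the sum of the two traces. Since $\det\hE\otimes\det\tF$ does not depend on $z$, the image of $T_zZ_k$ lies in $P$.

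First move only the $e_i$, which leaves $\tF$ fixed. Form the sum $\mathcal N=\End_0E+\End_0\hE$ inside the sheaf of rational endomorphisms of $E$. The tangent space to these motions is $H^0(\mathcal N/\End_0\hE)$, and it maps to $H^1(\End_0\hE)$ by the coboundary, with cokernel $H^1(\mathcal N)$. Under the trace form, $\mathcal N^*=\End_0E\cap\End_0\hE$. This is the sheaf of traceless endomorphisms of $E$ having each $e_i$ as an eigenvector. By Serre duality and Lemma \ref{Egen}, $H^1(\mathcal N)=0$. So the image of $T_zZ_k$ contains $H^1(\End_0\hE)\oplus0$. This is trivially true for $a=1$ as well.

Next move the points $(x_i,[\lambda_i])$. The tangent space to these motions is $\Hom(\tF,F/\tF)$. It maps to $H^1(\End\,\tF)$ by the coboundary, with cokernel $\Ext^1(\tF,F)$. The cokernel vanishes by Serre duality and Lemma \ref{Fgen}. So the image of $T_zZ_k$ projects onto $H^1(\End\,\tF)$, and therefore equals $P$.

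Finally, the sum of the traces acts on the summand $H^1(\cO_X)$ as multiplication by $n$. Surjectivity follows.

The classifying map to the moduli stack of pairs of bundles is thus smooth at $(z,\cO_X)$. As this stack is irreducible, the map is dominant. We conclude by Proposition \ref{HL}, since twisting both bundles by $\xi$ changes neither $\Hom$ nor $\Ext^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Replacing $(E,F)$ by $(F^*,E^*)$ changes neither $\delta$ nor the cones $\Sigma_k\subset H$. So we may assume that $a=p$ and $b=q$. Since $\delta>0$, we have $\Hom(F,E)=0$.

(i) Let $k_0$ be the least value of $k$ allowed in Proposition \ref{gen}. By that proposition and Lemma \ref{Ter}, $\dim\Sigma_k=\min\{nk,\dim H\}$ for $k\ge k_0$. By \eqref{down}, it is enough to check that $nk_0\le\dim H$. The hypothesis gives $\delta+g-1\ge gn/a$ and $\delta+g-1\ge3g$. Hence
\[
\frac{\dim H}n\ge gb\qquad\text{and}\qquad\frac{\dim H}n\ge\frac{3gab}n\ge\frac{3ga}2 .
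\]
For $a\ge2$ we have $\frac32ga-\bigl((a+1)(g+1)-3\bigr)=\frac12(g-2)(a-2)\ge0$, as required.

(ii) Here $a=1$ and $\hE=E(D)$. We have $\dim H\ge nb(g-1)\ge ng$, so by \eqref{down} we may assume that $k\ge g$. Let $\psi(j)=\hom(L,F\otimes K)$ for a general line bundle $L$ of degree $\deg E+j$. Imposing vanishing at a general point shows that
\begin{equation}\label{psi}
\psi(j+1)\le\max\{\psi(j)-1,0\}.
\end{equation}

We use Rado's theorem \cite{Ra}: if $T_1,\dots,T_k$ are subspaces of a vector space, then general vectors $\tau_i\in T_i$ span a space of dimension
\[
\min_{I\subset\{1,\dots,k\}}\Bigl(\dim\sum_{i\in I}T_i+k-|I|\Bigr).
\]
The dual of $\Ext^1(\tF,\hE)$ is the subspace of $\Hom(E(D),F\otimes K)$ cut out by the $k$ functionals $\varphi\mapsto\lambda_i(\varphi(x_i))$. Apply the theorem to these functionals, with $D$ fixed and general and the $\lambda_i$ varying. As $k\ge g$, each line bundle $E(D+\sum_{i\in I}x_i)$ is general of its degree. Using \eqref{psi}, we get
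\[
\ext^1(\tF,\hE)=\max_{0\le i\le k}\bigl(\psi(k+i)-k+i\bigr)\le\max\{\psi(k)-k,0\}.
\]
If $k<\delta$, then $\Hom(F,E(D))=0$, so $\psi(k)-k=\dim H-nk$ by Riemann--Roch. If $k\ge\delta$, then Lemma \ref{Cliff}(ii) gives $\psi(k)\le b(g-1)\le k$. In both cases Lemma \ref{Ter} shows that $\Sigma_k$ has the expected dimension.

It remains to construct the defective pairs. For each $m\ge2$, Raynaud (\cite{Ray}, \S3) constructed a semistable bundle $R$ over $X$, of rank $b=m^g$ and slope $g/m$, such that $H^0(R\otimes\xi)\ne0$ for all $\xi\in\Pic^0X$. For large $m$, let $k$ be the positive integer $b(g-1-g/m)$. Choose a line bundle $L$ of degree $k$, and take $E=\cO_X$ and $F=R^*\otimes L$. Then $\delta=k-g/m>0$, so
\[
\dim H=b(k-g/m+g-1)=nk\qquad\text{and}\qquad\chi(\tF,\hE)=0.
\]
For every $z\in Z_k$,
\[
\Hom(\tF,\hE)\supset\Hom(F,\cO_X(D))=H^0(R\otimes L^{-1}(D))\ne0.
\]
Thus $\Ext^1(\tF,\hE)\ne0$, and $\Sigma_k\ne H$ by Lemma \ref{Ter}. So $\Delta$ is defective, while $\delta/b\to g-1$ as $m\to\infty$.
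\end{proof}

\begin{remark}
Suppose that $p\ge2$ and that $E,F$ are semistable with $\delta>(n-1)g-1$. Then Theorems \ref{B} and \ref{C}(i) both apply. For $s=nk-ab\delta$ with $k\ge0$, the locus $\{v\in H:s_b(V_v)\le s\}$ is therefore irreducible, of codimension $\max\{ab(g-1)-s,0\}$. In particular, a general extension of $F$ by $E$ attains the Hirschowitz bound on $s_b$, however special the two bundles are.
\end{remark}

\end{document}
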